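\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inj}{inj}
\newcommand{\Rel}{\mathcal R}
\newcommand{\Fam}{\mathcal F}
\newcommand{\cB}{\overline B}

\begin{document}

\title{Random orderings and fixed price in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fr\k{a}czyk, Mellick and Wilkens proved that semisimple real Lie groups of rank at least two, and products of at least two automorphism groups of regular trees, have fixed price one. We give a short proof that works directly with an arbitrary free action. The points of a cross section are ordered at random, and each is joined to a few of its predecessors. The resulting cost exceeds one by at most the size of a ball of radius $2r$ divided by the squared size of a ball of radius $r$. Pythagoras' theorem in a flat shows that this quotient tends to zero. The proof needs no Poisson processes, weak containment or volume asymptotics. The same graph shows that in rank $k$, a lattice of covolume $V$ and injectivity radius $R$ has $O(VR^{(1-k)/2})$ generators, which answers a question of the same authors.
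\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $k\geq 2$, and let $G$ and $X$ be of one of the following two kinds.
\begin{itemize}
\item $G$ is a semisimple real Lie group of real rank $k$, and $X$ is its symmetric space.
\item $G=\Aut(T_1)\times\dots\times\Aut(T_k)$, where the $T_i$ are regular trees of finite, possibly different, degrees at least $3$, and $X$ is the product of the metric trees with the $\ell^2$ metric.
\end{itemize}
We then call $G$ a \emph{higher rank group}, of rank $k$. As in \cite{FMW}, where $G$ must act properly on $X$, our semisimple groups have finitely many components and an identity component with finite centre. Compact factors are allowed.

Theorems \ref{thm-rank}--\ref{thm-lattice} below are due to Fr\k{a}czyk, Mellick and Wilkens \cite{FMW}, and we keep their lettering. The central one is Theorem \ref{thm-main}, from which they derive the other three. The purpose of this paper is to prove it by an elementary argument.

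Write $d(\Gamma)$ for the least size of a generating set of a lattice $\Gamma<G$. The \emph{injectivity radius} of $\Gamma\backslash X$ at the image of $p\in X$ is $\inj(p):=\frac12\min_{\gamma\neq1}d(p,\gamma p)$. A sequence of quotients \emph{Benjamini--Schramm (BS) converges} to $X$ if, for each $s$, the proportion of the volume on which $\inj\leq s$ tends to zero.

\begin{theoremA}\label{thm-rank}
If $\Gamma_j$ are torsion-free lattices in a higher rank group and $\Gamma_j\backslash X$ BS converges to $X$, then $(d(\Gamma_j)-1)/\vol(\Gamma_j\backslash X)\to0$.
\end{theoremA}

For irreducible lattices in Lie groups, Gelander \cite{Gelander} had bounded $d(\Gamma)$ linearly in the covolume. Sublinear growth for simple groups was conjectured by Ab\'ert, Gelander and Nikolov, who established it inside right-angled lattices \cite{AGN}.

\begin{theoremA}\label{thm-homology}
For such a sequence and any prime $p$, we have $\dim_{\mathbb F_p}H_1(\Gamma_j,\mathbb F_p)/\vol(\Gamma_j\backslash X)\to0$.
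\end{theoremA}

The case $p=2$ goes back to Fr\k{a}czyk \cite{Fraczyk}. Behind both statements lies the \emph{cost} of Levitt \cite{Levitt} and Gaboriau \cite{Gaboriau}, which counts the edges per point needed to connect the orbits of an action in a measurable way. We recall the definition in Section \ref{sec-cost}. A group has \emph{fixed price $1$} if all of its essentially free probability measure preserving (pmp) actions have cost $1$.

\begin{theoremA}\label{thm-main}
Every higher rank group has fixed price $1$.
\end{theoremA}

\begin{theoremA}\label{thm-lattice}
Every lattice in a higher rank group has fixed price $1$.
\end{theoremA}

Our proof comes with a rate of convergence, and this gives a new bound on the number of generators.

\begin{theoremA}\label{thm-quant}
Let $G$ be a higher rank group of rank $k$. There is a constant $C$ such that, for every $R\geq4$ and every lattice $\Gamma<G$ whose injectivity radius is everywhere at least $R$,
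\[
d(\Gamma)\leq C\vol(\Gamma\backslash X)\,R^{(1-k)/2}.
\]
\end{theoremA}

This answers \cite[Question 6]{FMW}. Slutsky \cite[Theorem 1.2]{Slutsky2} obtained the bound with an additional factor $(\log R)^2$.

\subsection{Arrival graphs}

Take a discrete, coarsely dense set of points in $X$ and a large number $r$. Let the points arrive in a random order. A new point $y$ inspects the points already present within distance $2r$, nearest first. It sends an arrow to each of them that is not within $2r$ of one it inspected before.

The resulting graph is connected, whatever the order. At most one arrow of length at most $r$ leaves $y$. A longer arrow from $y$ to $x$ requires $x$ and $y$ to arrive before all other points of a certain ball of radius $r$. So if balls of radius $r$ hold at least $n(r)$ points and balls of radius $2r$ hold at most $N(2r)$, the expected number of arrows leaving $y$ is at most
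\begin{equation}\label{eq-intro}
1+\frac{N(2r)}{n(r)^2}.
\end{equation}
In higher rank any two points lie in a Euclidean plane, so two points at distance $2r$ have at least about $\sqrt r$ approximate midpoints. Double counting then shows that \eqref{eq-intro} tends to $1$.

\subsection{Earlier proofs}

The proof in \cite{FMW} identifies the ideal Poisson--Voronoi tessellation of $X$, connects each cell using amenability, and joins the cells along their unbounded walls. It then passes to other actions by weak factoring. Related arguments appear in work of Mellick \cite{Mellick}, Khezeli \cite{Khezeli}, and Bevilacqua and Bowen \cite{BB}.

The closest earlier work, and the simplest previous proof we know, is Slutsky's \cite{Slutsky}. He shows that fixed price $1$ follows if $m_G(FSF^{-1})/m_G(F)^2$ can be made arbitrarily small, where $S$ is a compact generating set and $F$ varies over compact sets. The insight that a quotient like the one in \eqref{eq-intro} controls the cost is his, and his criterion covers more groups than we treat. His proof first reduces to the Poisson action, by the theorem of Ab\'ert and Mellick that this action has maximal cost \cite{AM}. It builds an auxiliary connected graph from one Poisson process, covers most of that graph using a second, and patches the part left uncovered. The edges are counted with the Mecke formula and mass transport. The criterion is then verified by the Cartan integration formula for Lie groups, and by separate estimates for buildings and for products.

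The present proof removes these steps. The arrival graph is built in the given action, so no comparison between actions is needed. It has no uncovered part and no intensity to tune, which is also why no logarithm appears in Theorem \ref{thm-quant}. One count in a flat replaces the volume computations, for Lie groups and trees at once. Apart from the foundational facts that go into the definition of cost, we use only the finite colouring of bounded degree Borel graphs and the existence of flats.

Several ingredients have antecedents. Discarding an edge because of a third point near both of its ends is the idea of Toussaint's relative neighbourhood graph \cite{Toussaint}, and of Kahle's discrete Morse argument for random Rips complexes \cite{Kahle}. Counting by a random order is familiar from the Caro--Wei bound \cite{AS}. Randomizing the classes of a colouring to imitate independence inside a free action is a device of Ab\'ert and Weiss \cite{AW}. Our approximate midpoints are a finite counterpart of the walls of \cite{FMW} and of the overlapping neighbourhoods of \cite{BB}. We do not recover the results of \cite{FMW} on the geometry of the tessellation itself.

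\subsection{Outline}

Section \ref{sec-prelim} recalls the definition of cost and views the classes of a cross section as nets in $X$. Section \ref{sec-count} estimates $N(2r)/n(r)^2$, and Section \ref{sec-costone} constructs the graph and proves Theorem \ref{thm-main}. Theorem \ref{thm-lattice} is deduced in Section \ref{sec-cost}. Theorems \ref{thm-rank}, \ref{thm-homology} and \ref{thm-quant} are proved in Section \ref{sec-rank}, and Section \ref{sec-questions} lists two questions.

\subsection{Frequent notation}

Open and closed balls in $X$ are written $B(p,r)$ and $\cB(p,r)$. A \emph{$k$-flat} is a subset isometric to Euclidean $\mathbb R^k$. We write $m_G$ for a Haar measure, and $f\ll g$ if $f\leq Cg$ for a constant $C$.

In Sections \ref{sec-prelim}--\ref{sec-costone} we allow $G$ to be any unimodular locally compact second countable group acting continuously by isometries on an unbounded geodesic metric space $X$ with base point $o$. We assume that the action is
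\begin{itemize}
\item \emph{proper}: the set $\{g\in G\mid d(o,go)\leq s\}$ is compact for each $s$;
\item \emph{cobounded}: there is $b$ such that for all $p,p'\in X$ some $g\in G$ satisfies $d(p,gp')\leq b$.
\end{itemize}
In particular $G$ is not compact.

\section{Cross sections and cost}\label{sec-prelim}

\subsection{Cost}\label{sec-cost}

Let $\Rel$ be a countable Borel equivalence relation preserving a probability measure $\nu$ on $Y$. A \emph{generating graphing} is a Borel set of arrows $\mathscr G\subset\Rel$ whose connected components, with directions ignored, are the classes of $\Rel$. Then
\[
\cost(\Rel):=\inf_{\mathscr G}\int_Y\deg^+_{\mathscr G}(y)\,d\nu(y),
\]
where $\deg^+$ counts outgoing arrows. If the classes are infinite, the cost is at least $1$ \cite{Levitt,Gaboriau}.

Let $G\curvearrowright(\Omega,\mu)$ be an essentially free pmp action. A \emph{cross section} is a Borel set $Y\subset\Omega$ such that $GY$ is conull and $(u,y)\mapsto uy$ is injective on $U\times Y$ for some neighbourhood $U$ of $1$. It is \emph{cocompact} if $QY$ is invariant and conull for some compact $Q\subset G$. We use the following standard facts \cite[Theorem 4.2 and Proposition 4.3]{KPV}.

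Cocompact cross sections exist. For any cross section, the restriction $\Rel_Y$ of the orbit relation to $Y$ is a countable Borel equivalence relation, with almost all classes infinite since $G$ is not compact. There are a unique probability measure $\nu$ on $Y$ and a constant $\covol(Y)>0$ such that the map above sends $m_G|_U\times\nu$ to $\covol(Y)\,\mu|_{UY}$. The relation $\Rel_Y$ preserves $\nu$.

The cost of the action is defined by
\begin{equation}\label{eq-cost}
\cost(G\curvearrowright\Omega)-1:=\frac{\cost(\Rel_Y)-1}{\covol(Y)}.
\end{equation}
By Gaboriau's induction formula \cite[Proposition II.6]{Gaboriau}, this does not depend on $Y$. It agrees with the point process definition used in \cite{FMW}; see \cite{Carderi} and \cite[Sections 3 and 4]{AM}.

\begin{proof}[Proof of Theorem \ref{thm-lattice} from Theorem \ref{thm-main}]
Let a lattice $\Gamma<G$ act essentially freely on a probability space $Z$, preserving the measure. The induced action of $G$ on $(G\times Z)/\Gamma$ is essentially free and pmp. The image of $\{1\}\times Z$ is a cross section, and its relation is the orbit relation of $\Gamma\curvearrowright Z$. By \eqref{eq-cost}, this relation has cost $1$.
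\end{proof}

\subsection{Nets}

A \emph{net} is a set $\Lambda$ together with a map $\Lambda\to X$. We treat it as a subset of $X$ whose points may be repeated, and we always count with multiplicity. For a family $\Fam$ of nets, put
\[
N(r):=\sup_{\Lambda\in\Fam,\ p\in X}|\Lambda\cap\cB(p,r)|,
\qquad
n(r):=\inf_{\Lambda\in\Fam,\ p\in X}|\Lambda\cap B(p,r)|.
\]

\begin{definition}
The family $\Fam$ is \emph{uniform} if it is invariant under translation by $G$, if $N(r)<\infty$ for all $r$, and if $n(c)\geq1$ for some $c>0$. The letter $c$ will always denote such a radius.
\end{definition}

Let $Y$ be a cocompact cross section. After discarding an invariant null set, we may assume that the action is free and that $\Omega=QY$. For $\omega\in\Omega$, define the net
\[
\Lambda_\omega:=\{g\in G\mid g^{-1}\omega\in Y\},\qquad g\mapsto go.
\]
For $y\in Y$, the map $g\mapsto g^{-1}y$ is a bijection from $\Lambda_y$ to the $\Rel_Y$-class of $y$. It carries the distance in $X$ to the Borel function $\delta$ on $\Rel_Y$ given by $\delta(z,hz):=d(o,ho)$.

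\begin{lemma}\label{lem-uniform}
The family $\{\Lambda_\omega\mid\omega\in\Omega\}$ is uniform.
\end{lemma}

\begin{proof}
Invariance is the identity $h\Lambda_\omega=\Lambda_{h\omega}$.

Shrink $U$ so that it is compact and symmetric. The sets $gU$ with $g\in\Lambda_\omega$ are pairwise disjoint: if $gu=g'u'$, then $u^{-1}(g^{-1}\omega)=u'^{-1}(g'^{-1}\omega)$, so $u=u'$ and $g=g'$. Any ball $\cB(p,r)$ can be translated into $\cB(o,r+b)$. Hence $N(r)\leq m_G(EU)/m_G(U)$, where $E$ is the compact set $\{g\mid d(o,go)\leq r+b\}$.

Given $p\in X$, choose $h$ with $d(p,ho)\leq b$ and write $h^{-1}\omega=qy$ with $q\in Q$ and $y\in Y$. Then $hq\in\Lambda_\omega$. So $n(c)\geq1$ for any $c>b+\max_{q\in Q}d(o,qo)$.
\end{proof}

\section{Computations for spaces with flats}\label{sec-count}

Fix a uniform family $\Fam$. We first check that a bounded change of radius affects the counts by a bounded factor.

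\begin{lemma}\label{lem-shift}
For $a\geq0$ and $r\geq c$, we have $N(r+a)\leq N(a+b+2c)\,n(r)$.
\end{lemma}

\begin{proof}
Let $\Lambda,\Lambda'\in\Fam$ and $p,p'\in X$. We compare $\Lambda\cap\cB(p,r+a)$ with $\Lambda'\cap B(p',r)$. Translating $\Lambda'$ and $p'$ together, we may assume that $d(p,p')\leq b$.

From a point $x\in\Lambda\cap\cB(p,r+a)$, travel a distance $a+b+c$ along a geodesic towards $p'$, stopping at $p'$ if it is reached. The endpoint is within $r-c$ of $p'$. Choose $\phi(x)\in\Lambda'$ at distance less than $c$ from it. Then $\phi(x)\in B(p',r)$ and $d(x,\phi(x))\leq a+b+2c$. So each fibre of $\phi$ has at most $N(a+b+2c)$ elements.
\end{proof}

The next lemma is the only place where higher rank enters.

\begin{lemma}\label{lem-pythagoras}
Suppose that any two points of $X$ lie in a $k$-flat, where $k\geq2$. Then, for $r\geq c$,
\[
\frac{N(2r)}{n(r)^2}\ll r^{(1-k)/2},
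\]
with a constant independent of $r$.
\end{lemma}

\begin{proof}
Fix $\Lambda\in\Fam$ and $p\in X$, and put $r':=r+1+c$. We count the pairs $(z,x)\in\Lambda^2$ with $d(p,z)\leq r'$ and $d(z,x)\leq r'$. There are at most $N(r')^2$ of them.

Let $x\in\Lambda\cap\cB(p,2r)$, and take a $k$-flat containing $p$ and $x$. In this flat, let $D$ be a $(k-1)$-dimensional disc of radius $\sqrt r$, centred at the midpoint of the segment $[p,x]$ and perpendicular to it. If the segment is a point, any disc of this size centred there will do. By Pythagoras' theorem, each point of $D$ lies within $\sqrt{r^2+r}\leq r+1$ of both $p$ and $x$.

Take a maximal subset of $D$ with pairwise distances at least $2c$. The balls of radius $2c$ about its points cover $D$, so it has at least $(\sqrt r/2c)^{k-1}$ points. Each of these is at distance less than $c$ from some $z\in\Lambda$. The points $z$ so obtained are distinct, and each $(z,x)$ is one of the pairs being counted. Therefore
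\[
(\sqrt r/2c)^{k-1}\,|\Lambda\cap\cB(p,2r)|\leq N(r')^2.
\]
Take the supremum over $\Lambda$ and $p$, and apply Lemma \ref{lem-shift} with $a=1+c$.
\end{proof}

\section{Cost 1 in higher rank}\label{sec-costone}

We obtain Theorem \ref{thm-main} as a special case of the following statement.

\begin{theorem}\label{thm-abstract}
Let a unimodular locally compact second countable group $G$ act continuously, properly and coboundedly by isometries on a metric space in which any two points lie in a $k$-flat, where $k\geq2$. Then $G$ has fixed price $1$.
\end{theorem}

\subsection{Construction of the arrival graph}\label{sec-graph}

Let $\Lambda$ belong to a uniform family, and fix $r\geq c$. Let $\tau\colon\Lambda\to\{1,\dots,L\}$ be injective on $\Lambda\cap\cB(y,2r)$ for every $y\in\Lambda$. We think of $\tau(y)$ as the time at which $y$ arrives. The \emph{past} of $y$ is the finite set
\[
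P(y):=\{x\in\Lambda\mid d(x,y)\leq2r\text{ and }\tau(x)<\tau(y)\}.
\]
Order $P(y)$ by increasing distance from $y$, breaking ties by $\tau$.

\begin{definition}
The \emph{arrival graph} $\mathscr G(\tau)$ has vertex set $\Lambda$. It has an arrow $y\to x$ exactly when $x\in P(y)$ and no $z$ preceding $x$ in $P(y)$ satisfies $d(z,x)\leq2r$.
\end{definition}

\begin{lemma}\label{lem-connected}
The graph $\mathscr G(\tau)$ is connected.
\end{lemma}

\begin{proof}
The open balls $B(x,r)$ with $x\in\Lambda$ cover the connected space $X$. So it suffices to find a path between any two distinct points $x,y\in\Lambda$ with $d(x,y)\leq2r$. Name them so that $\tau(x)<\tau(y)$, that is, $x\in P(y)$.

We use induction on $\tau(y)$ and, for fixed $y$, on the position of $x$ in $P(y)$. If $y\to x$ is an arrow, we are done. Otherwise some $z$ preceding $x$ in $P(y)$ has $d(z,x)\leq2r$. The inner induction joins $y$ to $z$. The outer induction joins $z$ to $x$, since both arrive before $y$.
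\end{proof}

\begin{lemma}\label{lem-degree}
Let $\sigma$ be a uniformly random permutation of $\{1,\dots,L\}$. For each $y\in\Lambda$,
\[
\mathbb E\deg^+_{\mathscr G(\sigma\circ\tau)}(y)\leq1+\frac{N(2r)}{n(r)^2}.
\]
\end{lemma}

\begin{proof}
Suppose first that $y\to x$ is an arrow with $d(x,y)\leq r$. Any $z$ preceding $x$ in $P(y)$ would satisfy $d(z,x)\leq d(z,y)+d(y,x)\leq2r$. Thus $x$ is the first element of $P(y)$, and there is at most one arrow of this kind.

Now fix $x\in\Lambda$ with $r<d(x,y)\leq2r$. Let $p$ be the point at distance $r$ from $x$ on a geodesic from $x$ to $y$. Every $z\in\Lambda\cap B(p,r)$ satisfies
\[
d(z,x)<2r\qquad\text{and}\qquad d(z,y)<r+d(p,y)=d(x,y).
\]
If such a $z$ arrives before $y$, it rules out the arrow $y\to x$. So this arrow can be present only if $x$ arrives first and $y$ second among the points of
\[
S:=(\Lambda\cap B(p,r))\cup\{x,y\}.
\]
Since $S\subset\cB(y,2r)$, the map $\tau$ is injective on $S$, and $\sigma\circ\tau$ orders $S$ uniformly at random. Since $x\notin B(p,r)$, we have $|S|\geq n(r)+1$. The arrow therefore has probability at most
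\[
\frac1{|S|(|S|-1)}\leq\frac1{n(r)^2}.
\]
There are at most $N(2r)$ choices of $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-abstract}}

\begin{proof}
Take an essentially free pmp action of $G$ and a cocompact cross section $Y$. By Lemma \ref{lem-uniform}, the classes of $\Rel_Y$, with the distance $\delta$, are identified with nets from a uniform family. Fix $r\geq c$.

Consider the Borel graph on $Y$ joining distinct equivalent points at $\delta$-distance at most $4r$. Its degrees are at most $N(4r)$. A Borel graph with degrees at most $\Delta$ has a proper Borel colouring with $\Delta+1$ colours \cite[Proposition 4.6]{KST}. Let $\tau\colon Y\to\{1,\dots,L\}$ be such a colouring. It is injective on every closed $\delta$-ball of radius $2r$.

For each permutation $\sigma$ of the colours, draw the arrival graph of $\sigma\circ\tau$ on every class. The arrows leaving $y$ are determined by the values of $\delta$ and $\tau$ on the finite ball of radius $2r$ about $y$. Hence they form a Borel set $\mathscr G_\sigma\subset\Rel_Y$, which is a generating graphing by Lemma \ref{lem-connected}. Averaging over $\sigma$ and applying Lemma \ref{lem-degree} at each point, we get
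\begin{equation}\label{eq-bound}
1\leq\cost(\Rel_Y)\leq\frac1{L!}\sum_\sigma\int_Y\deg^+_{\mathscr G_\sigma}(y)\,d\nu(y)\leq1+\frac{N(2r)}{n(r)^2}.
\end{equation}
By Lemma \ref{lem-pythagoras}, the right side tends to $1$ as $r\to\infty$. By \eqref{eq-cost}, the action has cost $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
A semisimple group is unimodular and acts properly and transitively on its symmetric space. Any two points of that space lie in a flat whose dimension is the real rank \cite[Chapter V, \S6]{Helgason}.

The group $\Aut(T_i)$ is generated by its vertex and edge stabilizers, which are compact, so it is unimodular. The product of these groups acts properly and coboundedly on the product of the trees. Any two points of $T_i$ lie on a bi-infinite geodesic, and a product of $k$ such lines is a $k$-flat.

In both cases Theorem \ref{thm-abstract} applies.
\end{proof}

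\begin{remark}
The bound \eqref{eq-bound} does not use flats. For example, let $\Gamma$ be an infinite finitely generated group and $B_j$ the ball of radius $j$ in a Cayley graph. Taking $Y=\Omega$ and $r=j+1$ shows that every essentially free pmp action of $\Gamma$ has cost at most $1+|B_{2j+2}|/|B_j|^2$. This is a quantitative form, for balls, of the criterion in \cite{Slutsky}.
\end{remark}

\section{Generators of lattices}\label{sec-rank}

We return to a higher rank group $G$ of rank $k$. On a product of trees, $\vol$ is the product of the length measures. For $M=\Gamma\backslash X$, let $M_{\leq s}$ be the set on which $\inj\leq s$.

Fix $0<\varepsilon\leq1$. Let $\Fam$ be the family of subsets of $X$ that have pairwise distances at least $\varepsilon$ and meet every open ball of radius $\varepsilon$. The balls of any fixed radius in $X$ have volumes bounded above and away from zero. So $\Fam$ is uniform, with $c=\varepsilon$.

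\begin{proposition}\label{prop-rank}
Let $\Gamma<G$ be a lattice such that $M=\Gamma\backslash X$ has injectivity radius at least $\varepsilon$ everywhere. Then, for $r\geq1$,
\[
d(\Gamma)-1\ll r^{(1-k)/2}\vol(M)+N(2r)\vol(M_{\leq2r+1}),
\]
with a constant depending only on $G$ and $\varepsilon$.
\end{proposition}

\begin{proof}
Let $Y\subset M$ be a maximal set with pairwise distances at least $\varepsilon$. Its preimage $\Lambda\subset X$ belongs to $\Fam$. Call a point \emph{thin} if its injectivity radius is at most $2r$. The open balls of radius $\varepsilon/2$ about the points of $Y$ are embedded and disjoint, and $\inj$ is $1$-Lipschitz. Hence $|Y|\ll\vol(M)$, and the number $t$ of thin points of $Y$ satisfies $t\ll\vol(M_{\leq2r+1})$.

Number the points of $Y$ uniformly at random, and let $\tau(y)$ be the number given to the image of $y\in\Lambda$. If $y$ is not thin, then $\tau$ is injective on $\Lambda\cap\cB(y,2r)$, and we draw the arrows leaving $y$ as in Section \ref{sec-graph}. If $y$ is thin, we draw arrows from $y$ to all other points of $\Lambda\cap\cB(y,2r)$.

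This graph is $\Gamma$-invariant. It is connected by the proof of Lemma \ref{lem-connected}, with the pair named so that $\tau(x)\leq\tau(y)$. Indeed, if $y$ is thin then $y\to x$ is an arrow. If not, then $x\in P(y)$ and the induction step is unchanged.

The proof of Lemma \ref{lem-degree} involves only the ball $\cB(y,2r)$, so it applies to every $y$ that is not thin. Thus, for some numbering, the quotient graph has $|Y|$ vertices and
\[
e\leq|Y|\Bigl(1+\frac{N(2r)}{n(r)^2}\Bigr)+N(2r)\,t
\]
edges. The group $\Gamma$ acts freely on our connected graph, so it is a quotient of the fundamental group of the quotient graph. That group is free of rank $e-|Y|+1$. Lemma \ref{lem-pythagoras} now gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-quant}]
Apply Proposition \ref{prop-rank} with $\varepsilon=1$ and $r=R/4$. The set $M_{\leq2r+1}$ is empty, so $d(\Gamma)-1\ll R^{(1-k)/2}\vol(M)$. Moreover, $M$ contains an embedded open ball of radius $R$. Placing disjoint unit balls along a flat through its centre gives $R^k\ll\vol(M)$, so the term $1$ can be absorbed.
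\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-rank} and \ref{thm-homology}]
Suppose first that $X$ is a product of trees. A nontrivial element of a torsion-free lattice fixes no point of $X$. It therefore acts hyperbolically on some factor, and moves every point by at least $1$. So Proposition \ref{prop-rank} applies with $\varepsilon=1/2$. Divide by the volume, let $j\to\infty$, and then let $r\to\infty$. This proves Theorem \ref{thm-rank} for trees.

For Lie groups the injectivity radius need not be bounded below, and we conclude in the same way as \cite{FMW}. Ab\'ert and Mellick \cite[Theorem 1.4]{AM} proved that for a semisimple real Lie group of any rank, and lattices $\Gamma_j$ such that $G/\Gamma_j$ BS converges to $G$,
\[
\limsup_{j\to\infty}\frac{d(\Gamma_j)-1}{\vol(G/\Gamma_j)}\leq c_P(G)-1.
\]
Here $c_P(G)$ is the cost of the Poisson point process on $G$, which is an essentially free pmp action. For torsion-free lattices, their hypothesis is the BS convergence of $\Gamma_j\backslash X$, and the two volumes are proportional. By Theorem \ref{thm-main}, $c_P(G)=1$, and Theorem \ref{thm-rank} follows.

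Finally, $\dim_{\mathbb F_p}H_1(\Gamma_j,\mathbb F_p)\leq d(\Gamma_j)$, and BS convergence forces the volumes to tend to infinity. This gives Theorem \ref{thm-homology}.
\end{proof}

\section{Further questions}\label{sec-questions}

\subsection{The exponent}

The proof of Lemma \ref{lem-degree} uses a single ball of points that can rule out a given arrow. In higher rank, there are usually many such balls.

\begin{question}
What is the best power of $R$ in Theorem \ref{thm-quant}?
\end{question}

\subsection{Higher degrees}

The arrival graph is obtained by removing redundant edges from a Rips complex, and one can try to remove higher simplices in the same way.

\begin{question}
Can a random ordering be used to extend Theorem \ref{thm-homology} to $H_i(\Gamma_j,\mathbb F_p)$ for all $i<k$?
\end{question}

\end{document}
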